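\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The dHYM equation on blowups]{A birational existence criterion for the deformed Hermitian-Yang-Mills equation in every phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every phase, which pairs of rational classes on a projective manifold of dimension at least three are pushforwards of a smooth solution of the deformed Hermitian-Yang-Mills equation on a modification. Above the critical phase there is exactly one numerical obstruction. At and below it there is none. The main analytic step holds on all compact K\"ahler manifolds: a bounded form whose phase is $C^0$-close to a constant can be corrected to an exact solution after blowing up finitely many points. We also extend the criterion of Jacob and Sheu from $\PP^n$ to small blowups of arbitrary solutions.
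\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence problem for the deformed Hermitian-Yang-Mills equation, with no restriction on the phase. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and let $\alpha$ be a closed real $(1,1)$-form. The equation reads
\begin{equation}\label{dhym}
\Im\big(e^{-i\theta}(\omega+i\alpha)^n\big)=0 .
\end{equation}
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\omega^{-1}\alpha$, it asks that the function
\[
\Theta(\omega+i\alpha)=\sum_j\arctan\lambda_j
\]
be constant. We call $(\omega,\alpha)$ a \emph{solution of phase $\theta$} if $\Theta\equiv\theta$. Thus $\theta\in(-n\frac\pi2,n\frac\pi2)$ always denotes the lifted angle. The phase is \emph{supercritical}, \emph{critical} or \emph{subcritical} according as $|\theta|$ is greater than, equal to, or less than $(n-2)\frac\pi2$.

Equation \eqref{dhym} describes BPS branes \cite{MMMS} and is mirror to the special Lagrangian equation \cite{LYZ}, so its solvability is expected to be governed by algebraic geometry. Its analytic study began in \cite{JY}. Writing $Z(V)=-\int_Ve^{-i\omega+\alpha}$, Collins, Jacob and Yau proposed the following.

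\begin{conjecture}[\cite{CJY}]
The class $[\alpha]$ contains a solution of phase $\theta>(n-2)\frac\pi2$ exactly when $Z(X)\neq0$ and $\Im(Z(V)/Z(X))>0$ for every proper subvariety $V$.
\end{conjecture}

Chen \cite{Ch} proved a uniform version of this statement. Chu, Lee and Takahashi \cite{CLT} obtained a Nakai-Moishezon criterion on projective manifolds (see also \cite{Bal}), and Zhang \cite{Zh} showed that the statement needs correction on general K\"ahler manifolds. Fu, Yau and Zhang \cite{FYZ} have solved the equation at the critical phase, given a subsolution. All of this work depends on a convexity property which fails at subcritical phases. There, even the local real equation has singular solutions \cite{MS}.

Jacob and Sheu \cite{JS} treated all phases on the blowup of $\PP^n$ at a point, using Calabi symmetry, and asked for algebraic conditions governing existence beyond the supercritical range. Further symmetric cases appear in \cite{J,COS}. To our knowledge, the subcritical solutions constructed so far come from symmetry, from products, or from perturbations such as the large radius limit.

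We give a complete answer to the birational form of their question. A \emph{modification} will mean a bimeromorphic morphism $\pi:\tilde X\to X$ from a compact K\"ahler manifold. We say that $([\omega],[\alpha])$ is \emph{birationally solvable with phase $\theta$} if some modification carries a smooth solution $(\tilde\omega,\tilde\alpha)$ of phase $\theta$ with
\[
\pi_*[\tilde\omega]=[\omega],\qquad \pi_*[\tilde\alpha]=[\alpha].
\]
Following Boucksom \cite{Bo}, a class is \emph{modified K\"ahler} if it is the pushforward of a K\"ahler class under a modification. These classes form an open cone, which meets the N\'eron-Severi space in the interior of the cone of movable divisors.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of dimension $n\ge3$, let $[\omega]$ be a rational K\"ahler class, and let $[\alpha]$ be any rational $(1,1)$-class.
\begin{enumerate}
\item If $|\theta|\le(n-2)\frac\pi2$, then $([\omega],[\alpha])$ is birationally solvable with phase $\theta$.
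\item If $(n-2)\frac\pi2<\pm\theta<n\frac\pi2$, then $([\omega],[\alpha])$ is birationally solvable with phase $\theta$ if and only if
\[
\pm[\alpha]-\cot\Big(n\frac\pi2-|\theta|\Big)[\omega]
\]
is modified K\"ahler.
\end{enumerate}
\end{theorem}

So the critical phase, where the analysis loses convexity, is also the exact point where birational obstructions disappear. Birational versions of the supercritical problem, with the K\"ahler class pulled back from $X$, are studied in \cite{DMS,BCS}. In Theorem \ref{main} both classes receive exceptional corrections, and the K\"ahler form is part of the construction. We do not settle the subcritical problem for a fixed manifold and a fixed metric.

The analytic core of the proof is an existence theorem which needs no convexity and no symmetry.

\begin{theorem}\label{correct}
For $n\ge2$ and $\Lambda>0$ there is $\delta=\delta(n,\Lambda)>0$ with the following property. Let $(X,\omega)$ be a compact K\"ahler $n$-fold, $\alpha$ a closed real $(1,1)$-form, and $\theta$ a constant, such that
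\[
-\Lambda\omega\le\alpha\le\Lambda\omega,\qquad |\Theta(\omega+i\alpha)-\theta|\le\delta .
\]
Then $([\omega],[\alpha])$ is birationally solvable with phase $\theta$, on the blowup of $X$ at finitely many points.
\end{theorem}

The constant $\delta$ does not depend on the geometry of $(X,\omega)$ or on derivatives of $\alpha$. This allows us to apply the theorem to nearly degenerate metrics. Our methods also extend the divisor inequality of \cite[Theorem 2]{JS} to the blowup of any solution.

\begin{theorem}\label{point}
Let $(\omega,\alpha)$ be a solution of phase $\theta$ on $X$, and let $\pi$ be the blowup of a point, with exceptional divisor $E$. Let $\zeta\in\C$ have $\Re\zeta>0$. If
\begin{equation}\label{stab}
|\theta-(n-1)\arg\zeta|<\frac\pi2,
\end{equation}
then for all small $t>0$ the class $\pi^*[\omega+i\alpha]-t\zeta[E]$ contains a solution $\omega_t+i\alpha_t$, whose phase tends to $\theta$ as $t\to0$. Conversely, the phase of any solution in such a class satisfies \eqref{stab}.
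\end{theorem}

The proofs rest on a family of solutions on the blowup of $\C^n$. The ODE of \cite{JS} produces such solutions only when all eigenvalues agree at infinity. We reach arbitrary eigenvalues by varying $\omega$, which makes the equation underdetermined. To prove Theorem \ref{correct} we insert these solutions along a fine net. Changing the class of $\alpha$ on one exceptional divisor then acts as a point source, and these sources absorb the error locally. For Theorem \ref{main}, we pull back a product solution from $(\PP^1)^n$ by $n$ pencils, smooth it along the ramification divisor, and apply Theorem \ref{correct}.

Several ideas are borrowed. The weighted analysis follows Arezzo and Pacard \cite{AP}; see \cite{DS} for Hermitian Yang-Mills connections on blowups. Removing obstructions by many connected sums or blowups goes back to Taubes \cite{T} and to Kim, LeBrun and Pontecorvo \cite{KLP}. Our use of an underdetermined linearization is in the spirit of Corvino \cite{Co}.

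Section 2 collects background and constructs the symmetric solutions. Section 3 removes the symmetry. Theorems \ref{correct} and \ref{point} are proved in Section 4, and Theorem \ref{main} in Section 5.

\section{Background and Calabi symmetry}

We write $dd^c=i\partial\bar\partial$, and regard $W=\omega+i\alpha$ as a sesquilinear form on each tangent space. We call $W$ \emph{admissible} if $\omega=\Re W$ is positive, and we call the numbers $\arctan\lambda_j$ its \emph{angles}. They lie in an interval $I$ if and only if $\arg W(v,v)\in I$ for all $v\ne0$. This condition is preserved by sums. The angles of the inverse form $W^{-1}$ on the dual space are the negatives of those of $W$. We call $W$ \emph{scalar} if its angles are all equal.

Given a subspace $T$, each vector in the quotient by $T$ has a unique lift $v$ with $W(v,T)=0$. Evaluating $W$ on these lifts defines an admissible form $S$ on the quotient, the \emph{Schur complement} of $W$ along $T$. Its inverse is the restriction of $W^{-1}$ to the annihilator of $T$. We have
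\begin{equation}\label{schur}
\Theta(W)=\Theta(W|_T)+\Theta(S).
\end{equation}
Indeed, both sides are continuous arguments of $\det W$ on the convex set of admissible forms, and both vanish when $\alpha=0$.

For a real $(1,1)$-form $\xi$, the derivative of $\Theta$ at $W$ in the direction $i\xi$ is
\[
\ell_W(\xi)=\Re\operatorname{tr}(W^{-1}\xi)=\sum_j\frac{\xi_{j\bar j}}{1+\lambda_j^2},
\]
the last expression being taken in a unitary eigenbasis. Set $L_Wu=\ell_W(dd^cu)$. This operator is elliptic and has no zeroth order term. If $W$ is a solution of phase $\theta$, then $e^{-i\theta}W^n$ is a volume form, and
\begin{equation}\label{div}
\ell_W(\xi)\,e^{-i\theta}W^n=n\,\xi\wedge\Re(e^{-i\theta}W^{n-1}).
\end{equation}

Let $M$ be the blowup of $\C^n$ at the origin. We suppress pullbacks from $\C^n$ to $M$. Fix a radial cutoff $\chi$, equal to $1$ for $|z|\le1$ and supported in $|z|<2$. The form $dd^c(\chi\log|z|^2)$ on $\C^n\setminus\{0\}$ extends to a smooth closed form $\beta$ on $M$. It has compact support and represents $-2\pi[E]$, so that $\int_M\beta^n=-(2\pi)^n$.

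Fix a metric $g$ on $M$ which is Euclidean near infinity, and put $r=\max(1,|z|)$. We write $C^k_\mu$ for the weighted H\"older space with exponent $\frac12$. Its norm is the supremum over $x$ of $r(x)^{-\mu}$ times the scale invariant $C^{k,1/2}$ norm on a ball about $x$ of radius comparable to $r(x)$. The same notation is used on $\C^n$. Bounds written with $O(\cdot)$ are meant in these scaled norms, with $k=2$ for potentials and $k=0$ for forms and error terms. Throughout,
\[
\kappa=2n-2-\tfrac14 .
\]

Let $\mathcal W$ be the set of constant forms on $\C^n$ with real part $dd^c|z|^2$. For $W\in\mathcal W$, the operator $L_W$ is a multiple of the Laplacian of a Euclidean norm $|z|_W$. Let $G_W$ be its fundamental solution, a multiple of $|z|_W^{2-2n}$. We use three standard facts.

\medskip
\noindent(A) \emph{If $V$ is a smooth admissible form on $M$ or $\C^n$ with $V-W\in C^0_{-\tau}$ for some $\tau>0$, then $L_V:C^2_{-\kappa}\to C^0_{-\kappa-2}$ is an isomorphism.} It is Fredholm of index zero because $0<\kappa<2n-2$ (see \cite{Bar,LP}), and it is injective by the maximum principle.

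\medskip
\noindent(B) \emph{If $u\in C^2_{-\kappa}$ and $L_Wu=O(r^{-\mu})$ near infinity with $\mu>2n+1$, then $u=cG_W+O(r^{1-2n})$ for a constant $c$.} This follows by expanding the Newtonian potential, and the bounds depend only on those in the hypothesis.

\medskip
\noindent(C) \emph{Let $F$ be a $C^1$ map of Banach spaces with $\|DF(0)^{-1}\|\le C$. If $DF$ is $K$-Lipschitz on the ball of radius $2C\|F(0)\|$, and $4C^2K\|F(0)\|\le1$, then $F$ has a zero in that ball.} This is the contraction principle.

\medskip
All solutions produced below are smooth by elliptic regularity.

For a function or tensor $T$ on $M$, let $T_\e$ be $\e^2$ times its pullback under $z\mapsto z/\e$. Replacing $g$ and $r$ by $g_\e$ and $\rho=\max(\e,|z|)$ defines the \emph{$\e$-norms}. Schauder estimates in these norms have constants independent of $\e$.

\begin{definition}
Let $W\in\mathcal W$ and $\Re\zeta>0$. A \emph{model} for $(W,\zeta)$ is a smooth admissible form
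\[
V=W+\zeta\beta+dd^c\phi
\]
on $M$, such that $\Theta(V)\equiv\Theta(W)$, $\Re\phi$ has compact support, and $\Im\phi\in C^2_{-\kappa}$.
\end{definition}

The first examples come from the level curves studied in \cite{JS}.

\begin{lemma}\label{calabi}
If $W\in\mathcal W$ is scalar, and $\theta=\Theta(W)$ and $\zeta$ satisfy \eqref{stab}, then $(W,\zeta)$ has a model.
\end{lemma}

\begin{proof}
Put $s=|z|^2$. Let $w:[0,\infty)\to\C$ be smooth, with $w(0)=\zeta$ and $\Re w'>0$, and let $sF'(s)=w(s)$. Then $dd^cF$ extends to an admissible form on $M$. Away from $E$ it is diagonal, with $n-1$ entries $w/s$ and one entry $w'$. Its phase is therefore $(n-1)\arg w+\arg w'$.

By \eqref{stab} we have $|n\arg\zeta-\theta|<\pi$. Starting at $\zeta$, follow the level curve of $\Im(e^{-i\theta}w^n)$ in the direction in which $\Re(e^{-i\theta}w^n)$ increases. The curve runs to infinity, and $\arg w$ moves monotonically from $\arg\zeta$ to $\theta/n$. Its tangent has argument $\theta-(n-1)\arg w$. This lies between $\theta-(n-1)\arg\zeta$ and $\theta/n$, hence in $(-\frac\pi2,\frac\pi2)$.

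We can thus parametrize the curve so that $\Re w'>0$, and $\Re w=s$ for large $s$. The resulting form has phase $\theta$, and $\Im w=s\tan(\theta/n)+O(s^{1-n})$. Integrating in $s$ gives a potential $\phi$ of the required kind.
\end{proof}

\section{Local models}

We begin with the properties shared by all models.

\begin{lemma}\label{props}
Let $V=W+\zeta\beta+dd^c\phi$ be a model of phase $\theta$.
\begin{enumerate}
\item We have $\phi=O(r^{2-2n})$. If $\Im(e^{-i\theta}\zeta^n)=0$, then $\phi=O(r^{1-2n})$.
\item There is a smooth $B>0$ with $L_VB\le-cr^{-\kappa-2}$ for some $c>0$, and $B=|z|_W^{-\kappa}+O(r^{2-2n})$ near infinity.
\item There is a real $\psi$ with $\ell_V(\beta+dd^c\psi)=0$, and $\psi=aG_W+O(r^{1-2n})$ near infinity. Here $a$ is a nonzero multiple of $\Re(e^{-i\theta}\zeta^{n-1})$.
\item Every $(W',\zeta')$ close to $(W,\zeta)$ has a model with potential $\phi+iu$, where $u\in C^2_{-\kappa}$ is real, depends continuously on $(W',\zeta')$, and vanishes at $(W,\zeta)$.
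\end{enumerate}
\end{lemma}

\begin{proof}
Near infinity the equation gives $L_W\Im\phi=O(r^{-2\kappa-4})$. By (B), $\Im\phi=cG_W+O(r^{1-2n})$. Put $V_0=W+\zeta\beta$. Since $W$ is exact and $\beta$ has compact support,
\[
\int_M\Im\big(e^{-i\theta}(V^n-V_0^n)\big)=-\int_M\Im(e^{-i\theta}V_0^n)=(2\pi)^n\Im(e^{-i\theta}\zeta^n).
\]
By Stokes' theorem, the left side is the limit as $R\to\infty$ of
\[
n\int_{|z|=R}d^c\Im\phi\wedge\Re(e^{-i\theta}W^{n-1}),
\]
which is a nonzero multiple of $c$. This proves (1).

Now suppose $u\in C^2_{-\kappa}$ and $L_Vu$ has compact support. Then $L_Wu=O(r^{-2n-\kappa-2})$ near infinity, so $u=aG_W+O(r^{1-2n})$. By \eqref{div} and Stokes' theorem, $a$ is a nonzero multiple of $\int_M(L_Vu)\,e^{-i\theta}V^n$.

For (2), choose a smooth $B_0$ equal to $|z|_W^{-\kappa}$ near infinity. Outside a compact set, $L_VB_0\le-cr^{-\kappa-2}$. By (A) we may add a function $u$ as above so that $B=B_0+u$ has $L_VB<0$ everywhere. As $B$ tends to zero at infinity, it is positive.

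For (3), solve $L_V\psi=-\ell_V(\beta)$ by (A). The claim about $a$ follows from \eqref{div} and $\int_M\beta\wedge V^{n-1}=-(2\pi)^n\zeta^{n-1}$.

For (4), apply (A) and the implicit function theorem to the equation $\Theta(W'+\zeta'\beta+dd^c(\phi+iu))=\Theta(W')$.
\end{proof}

The next lemma says that, away from scalar forms, a compactly supported change of the K\"ahler metric lets us prescribe the value of a solution at one point.

\begin{lemma}\label{flex}
Let $W\in\mathcal W$ be nonscalar, with $\Theta(W)=\theta$. For every $W'\in\mathcal W$ close to $W$ with $\Theta(W')=\theta$, there is a solution $U=W+dd^c(v+iu)$ of phase $\theta$ on $\C^n$ with $U(0)=W'$. Here $v$ has compact support and $u\in C^2_{-\kappa}$. Moreover $U\to W$ uniformly as $W'\to W$.
\end{lemma}

\begin{proof}
Let $v$ range over a finite dimensional space of real test functions supported in $\C^n\setminus\{0\}$. For small $v$, (A) and the implicit function theorem give a real $u=u(v)$ with $\Theta(U)\equiv\theta$. The map $v\mapsto U(0)$ takes values in the hypersurface $\{\Theta=\theta\}\subset\mathcal W$. It suffices to choose the space so that this map is a submersion at $0$.

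In diagonalizing coordinates, the linearized equation is $P\dot u+Qv=0$, where
\[
P=L_W=\sum_j\frac{\partial_j\bar\partial_j}{1+\lambda_j^2},\qquad
Q=-\sum_j\frac{\lambda_j\,\partial_j\bar\partial_j}{1+\lambda_j^2}.
\]
Thus $\dot u=-G_W*Qv$. Suppose that the forms $dd^c\dot u(0)$, taken over all $v$, fail to span $\ker\ell_W$. Then there is an operator $R=\sum c_{jk}\partial_j\bar\partial_k$, with $(c_{jk})$ Hermitian and $R$ not a multiple of $P$, such that $R\dot u(0)=0$ for all $v$.

This means that the distribution $QRG_W$ is supported at the origin. Its Fourier transform, the quotient of symbols $\hat Q\hat R/\hat P$, is then a polynomial. The definite quadratic form $\hat P$ is irreducible, so it divides $\hat Q$ or $\hat R$. The first is impossible because the $\lambda_j$ are not all equal, and the second contradicts the choice of $R$.
\end{proof}

\begin{proposition}\label{models}
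Let $W\in\mathcal W$ and $\Re\zeta>0$. If $\theta=\Theta(W)$ and $\zeta$ satisfy \eqref{stab}, then $(W,\zeta)$ has a model.
\end{proposition}

\begin{proof}
By Lemma \ref{calabi} we may assume that $W$ is nonscalar. Let $\gamma_j$ be its angles. For $t\in[0,1]$, consider the form in $\mathcal W$ with the same eigenvectors and with angles $\frac\theta n+t(\gamma_j-\frac\theta n)$. It has phase $\theta$, and is scalar only for $t=0$. The set of $t$ for which it has a model contains $0$, and is open by Lemma \ref{props}(4). To see that this set is closed, it suffices to prove the following.

\emph{If $W$ is nonscalar, $W'$ is close enough to $W$ and has the same phase, and $(W',\zeta)$ has a model $V$, then $(W,\zeta)$ has a model.} The required closeness must not depend on $V$.

Let $U$ be given by Lemma \ref{flex}. Take $W'$ so close to $W$ that
\begin{equation}\label{flatbar}
L_U|z|_{W'}^{-\kappa}\le-c|z|^{-\kappa-2}
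\end{equation}
for some $c>0$. On $M$, set $\hat U=U+V_\e-W'$. We have
\[
U-W'=O(\min(\rho,1)),\qquad V_\e-W'=O\big((\e/\rho)^{2n}\big).
\]
Fix a large $R$, depending on $V$, and then take $\e$ small. Where $\rho\ge R\e$, the form $\hat U$ is close to $U$. Where $\rho\le R\e$, we have $\hat U=V_\e+O(\e)$. Hence $\hat U$ is admissible. Since $U$, $V_\e$ and $W'$ all have phase $\theta$, a second difference estimate in the first region, and the bound $O(\e)$ in the second, give
\[
\Theta(\hat U)-\theta=O\big(\min(\rho,1)(\e/\rho)^{2n}\big).
\]
So the error has $\e$-norm at most $C\e^{2n}$ in $C^0_{-\kappa-2}$.

Let $B$ be the function of Lemma \ref{props}(2) for $V$, and put $\hat B=\e^{-\kappa-2}B_\e$. This function is comparable to $\rho^{-\kappa}$, and
\[
L_{\hat U}\hat B\le-c'\rho^{-\kappa-2}
\]
with $c'>0$ independent of $\e$. For $\rho\ge R\e$ this follows from \eqref{flatbar}, and for $\rho\le R\e$ from the inequality for $L_VB$. The maximum principle and Schauder estimates now bound the inverse of $L_{\hat U}$, which exists by (A), uniformly in $\e$.

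Finally consider $F(u)=\Theta(\hat U+i\,dd^cu)-\theta$ on $C^2_{-\kappa}$. Since $dd^cu=O(\|u\|\rho^{-\kappa-2})$, the derivative $DF$ is $C\e^{-\kappa-2}$-Lipschitz on the ball of radius $C\e^{2n}$. As $\e^{2n}\e^{-\kappa-2}=\e^{1/4}$, fact (C) gives a solution for small $\e$. Undoing the scaling by $\e$ turns it into a model for $(W,\zeta)$.
\end{proof}

\section{Proof of Theorems \ref{correct} and \ref{point}}

We first prove Theorem \ref{correct}. Until its proof is complete, constants depend only on $n$ and $\Lambda$.

Let $\mathcal K\subset\mathcal W$ be the compact set where all $|\lambda_j|\le\Lambda$. For $W_0\in\mathcal K$ take $\zeta=e^{i\Theta(W_0)/n}$. Then \eqref{stab} holds for the phase $\Theta(W_0)$, so Proposition \ref{models} gives a model. Moreover
\[
\Im(e^{-i\Theta(W_0)}\zeta^n)=0,\qquad \Re(e^{-i\Theta(W_0)}\zeta^{n-1})=\cos\frac{\Theta(W_0)}n>0 .
\]
Hence, in Lemma \ref{props}, $\phi=O(r^{1-2n})$ and $a\neq0$. By part (4) of that lemma, we can choose the models from finitely many continuous families over compact subsets of $\mathcal K$. Taking these subsets small, one function $B$ serves for each family. All bounds on the models, including a lower bound for $|a|$, are then uniform over $\mathcal K$.

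Let $X$, $\omega$, $\alpha$ and $\theta$ be as in the theorem. For small $h>0$ put $W=h^{-2}(\omega+i\alpha)$. This has the same angles as $\omega+i\alpha$. At each $p\in X$ choose centered holomorphic coordinates in which $W(p)\in\mathcal K$. We can do this so that, as $h\to0$, $W-W(p)\to0$ smoothly on coordinate balls of any fixed radius, uniformly in $p$. We normalize the distance of $\Re W$ so that it tends to the Euclidean distance in these charts.

Let $\{p_j\}$ be a maximal set of points with mutual distances at least $10$, and let $\tilde X$ be the blowup of $X$ at these points. Let $V_j$, $\zeta_j$, $\phi_j$, $\psi_j$, $a_j$ be the data of the model chosen for $W_j=W(p_j)$. For small $\e$ define, using the chart at $p_j$ in the $j$-th term,
\begin{equation}\label{glue}
\hat W=W+\sum_j\Big(\zeta_j\beta_\e+dd^c\big(\chi\,(\phi_j)_\e\big)\Big).
\end{equation}
We will fix $\e$ first and $h$ afterwards. We write $o(1)$ for quantities tending to zero as $h\to0$, with $\e$ and $(X,\omega,\alpha)$ fixed.

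Let $\rho=\max(\e,|z|)$ on the unit ball of each chart at $p_j$, and $\rho=1$ elsewhere. Define $C^k_\mu(\tilde X)$ using the $\e$-norms on these balls and the metric $\Re W$ elsewhere. On the unit balls $\hat W=(V_j)_\e+o(1)$, and outside them $\hat W=W+O(\e^{2n+1})$. Thus $\hat W$ is admissible. The H\"older seminorm of $\Theta(W)$ at unit scale is $o(1)$, so
\begin{equation}\label{err}
\|\Theta(\hat W)-\theta\|_{C^0_{-\kappa-2}}\le C(\delta+\e^{2n+1})+o(1).
\end{equation}

Next we introduce the point sources. Put
\[
\xi_j=-a_j^{-1}\e^{-2n}\Big(\beta_\e+dd^c\big(\chi\,(\psi_j)_\e\big)\Big),\qquad
b_j=L_{W_j}\big((1-\chi)G_{W_j}\big).
\]
The form $\xi_j$ is closed and real, it is supported in $|z|<2$, and its class is a multiple of the $j$-th exceptional divisor. The function $b_j$ is supported in $1\le|z|\le2$ and has Lebesgue integral $1$. By Lemma \ref{props}(3), $\ell_{(V_j)_\e}(\xi_j)=0$ for $|z|\le1$, while $\xi_j=-dd^c(\chi G_{W_j})+O(\e)$ for $|z|\ge1$. Therefore
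\begin{equation}\label{source}
\xi_j=O(\rho^{-2n}),\qquad \|\ell_{\hat W}(\xi_j)-b_j\|_{C^0_{-\kappa-2}}\le C\e+o(1).
\end{equation}

Write $\langle b_j,u\rangle$ for the Lebesgue integral of $b_ju$. We will find a zero of the map $F:C^2_{-\kappa}\to C^0_{-\kappa-2}$ given by
\[
F(u)=\Theta\Big(\hat W+i\,dd^cu-i\sum_j\langle b_j,u\rangle\xi_j\Big)-\theta .
\]
Its derivative at $0$ is
\[
\mathcal Du=L_{\hat W}u-\sum_j\langle b_j,u\rangle\,\ell_{\hat W}(\xi_j).
\]
The second term is what makes the next estimate independent of $X$.

\begin{lemma}\label{linear}
There are $\e_0,C>0$, depending only on $n$ and $\Lambda$, with the following property. If $\e<\e_0$, and $h$ is small in terms of $\e$ and $(X,\omega,\alpha)$, then $\mathcal D$ is invertible and $\|\mathcal D^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The operator $\mathcal D$ is a finite rank perturbation of a scalar elliptic operator on a compact manifold, so it has index zero. It therefore suffices to prove $\|u\|\le C\|\mathcal Du\|$.

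Suppose this fails. Then there are data $(X_k,\omega_k,\alpha_k)$, numbers $\e_k\to0$ and $h_k$, and functions $u_k$, with $\|u_k\|=1$ and $\|\mathcal Du_k\|\to0$. We may take $h_k$ so small that all the $o(1)$ terms above tend to zero, as do the differences $W-W(p)$ on coordinate balls of radius $k$.

On the unit ball about $p_j$, the function $\e^{-\kappa-2}B_\e$ is a barrier for $L_{\hat W}$, as in the proof of Proposition \ref{models}. The maximum principle and Schauder estimates give
\begin{equation}\label{inner}
\|u\|_{C^2_{-\kappa}}\le C\Big(\|L_{\hat W}u\|_{C^0_{-\kappa-2}}+\sup_{\rho=1}|u|\Big).
\end{equation}
The $b_j$ are supported in $\{\rho=1\}$, and the $\xi_j$ have disjoint supports. So by \eqref{source}, the estimate \eqref{inner} also holds with $\mathcal D$ in place of $L_{\hat W}$. Hence there are points $q_k$ with $\rho(q_k)=1$ and $|u_k(q_k)|\ge c>0$.

Work in the chart of a net point nearest to $q_k$, and pass to a subsequence. The nets converge to a set $N\subset\C^n$ whose points are at least $10$ apart, and which meets every closed ball of radius $10$. The changes of chart converge to unitary affine maps. Away from $N$, the forms $\hat W$ converge to a constant form $W_\infty$. The $u_k$ converge in $C^2_{\rm loc}(\C^n\setminus N)$ to a function $u\not\equiv0$ with
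\begin{equation}\label{limit}
L_{W_\infty}u=\sum_{p\in N}\langle b_p,u\rangle b_p .
\end{equation}
Here the $b_p$ are uniformly bounded, are supported in $1\le|z-p|\le2$, and have integral $1$. Also $|u|\le C\min(1,\operatorname{dist}(\cdot,N))^{-\kappa}$. Since $\kappa<2n-2$, the singularities at $N$ are removable. It follows that $u$ and $\nabla u$ are bounded on $\C^n$.

Let $m=\exp(-\tau\sqrt{1+|z|^2})$, with $0<\tau<1$. Multiply \eqref{limit} by $mu$ and integrate by parts. Since $|\nabla m|\le\tau m$, we obtain
\[
\int m|\nabla u|^2+\sum_pm(p)\langle b_p,u\rangle^2\le C\tau\int m\,(|\nabla u|^2+u^2).
\]
Because $\int b_p=1$, the Poincar\'e inequality gives
\[
\int_{B(p,11)}u^2\le C\int_{B(p,11)}|\nabla u|^2+C\langle b_p,u\rangle^2 .
\]
These balls cover $\C^n$ with bounded overlap. Multiplying by $m(p)$ and summing, we find
\[
\int m(|\nabla u|^2+u^2)\le C\tau\int m(|\nabla u|^2+u^2),
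\]
with $C$ independent of $\tau$. For small $\tau$ this forces $u=0$, a contradiction.
\end{proof}

Now take $\delta=\e^{2n+1}$. By \eqref{err}, $\|F(0)\|\le C\e^{2n+1}$ for small $h$. By \eqref{source}, the perturbation of $\hat W$ appearing in $F(u)$ is $O(\|u\|\rho^{-2n})$. On the ball $\|u\|\le C\e^{2n+1}$ this is $O(\e)$. On that ball $DF$ is therefore Lipschitz with constant
\[
K\le C\sup\rho^{\kappa+2-4n}=C\e^{-2n-1/4}.
\]
Hence $K\|F(0)\|\le C\e^{3/4}$. Fix $\e$, depending only on $n$ and $\Lambda$, so small that (C) applies, and then choose $h$. We obtain a solution of phase $\theta$ on $\tilde X$, whose class differs from the pullback of $[W]$ by exceptional divisors. Multiplying it by $h^2$ completes the proof of Theorem \ref{correct}. \qed

\medskip

We turn to Theorem \ref{point}. Let $p$ be the point to be blown up. Rescale as above, and let $V$ be a model for $(W(p),\zeta)$, which exists by \eqref{stab} and Proposition \ref{models}. Define $\hat W$ by \eqref{glue}, with this single term. Fix $h$ so small that \eqref{inner} holds for all small $\e$. Since $W$ is an exact solution, the computation in Proposition \ref{models} shows that $\|\Theta(\hat W)-\theta\|\le C\e^{2n}$. Choose a point $q$ outside the ball $|z|\le2$, and set
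\[
F(u)=\Theta(\hat W+i\,dd^cu)-\theta-u(q).
\]

The derivative $DF(0)$ has index zero, and we claim that it has a uniformly bounded inverse as $\e\to0$. Otherwise \eqref{inner} produces a nonzero limit $u$ on $X\setminus\{p\}$, with $u=O(|z|^{-\kappa})$ and $L_Wu=u(q)$. The singularity is removable. The maximum principle then gives $u(q)=0$, and hence $u=0$, a contradiction.

As in Proposition \ref{models}, (C) now gives a zero of $F$ with $\|u\|\le C\e^{2n}$. Multiplying by $h^2$, we get the required solution, with $t=2\pi h^2\e^2$ and phase $\theta+u(q)$.

Conversely, let $W_t=\omega_t+i\alpha_t$ be any solution in the given class. On $E$, the form $\alpha_t-\tan(\arg\zeta)\,\omega_t$ is $dd^c$ of a function. At a maximum of this function $\Theta(W_t|_E)\le(n-1)\arg\zeta$, and at a minimum the reverse holds. So equality holds at some point of $E$. There \eqref{schur} gives \eqref{stab}, because the Schur complement along $TE$ has a single angle. \qed

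\section{Proof of Theorem \ref{main}}

The pullback of a solution under a finite map solves \eqref{dhym}, but degenerates along the ramification divisor. We first show when it can be made admissible with a small change of phase. The argument adapts the usual proof that a finite cover of a K\"ahler manifold is K\"ahler \cite{V}.

\begin{proposition}\label{smooth}
Let $f:X\to Y$ be a finite map of compact complex $n$-folds, and let $\sigma>0$. Let $W$ be a solution of phase $\theta$ on $Y$, with angles in $[-\gamma_*,\gamma_*]$, where $\gamma_*<\frac\pi2$. At each ramification point $x$, suppose that the angles of the Schur complement $S_x$ of $W$ along $\operatorname{im}df_x$ differ from one another by at most $\sigma$. Then $f^*[W]$ contains an admissible form with
\[
|\Theta-\theta|\le3n\sigma,\qquad |\lambda_j|\le\tan\gamma_*+1 .
\]
\end{proposition}

\begin{proof}
The inverse of $S_x$ is the restriction of $W^{-1}$ to $K_x=\ker df_x^*$, and these spaces vary upper semicontinuously. So each $x\in X$ has a coordinate neighborhood $N_x$, and a number $\gamma(x)\in[-\gamma_*,\gamma_*]$, such that $\gamma(x)$ is within $2\sigma$ of every angle of $S_{x'}$, for all ramification points $x'\in N_x$.

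For $y\in Y$, shrink the finitely many $N_x$ with $f(x)=y$ until they are disjoint. Choose a neighborhood $U_y$ of $y$ whose preimage lies in their union. On this preimage define $\varphi_y$ to be $e^{i\gamma(x)}|z|^2$ in $N_x$. Take a finite partition of unity $\chi_y$ subordinate to the $U_y$, and put
\[
W_t=f^*W+t\,dd^c\sum_y(\chi_y\circ f)\varphi_y,\qquad H=\sum_y(\chi_y\circ f)\,dd^c\varphi_y .
\]
For $t>0$, the forms $H$ and $W_t^0=f^*W+tH$ are admissible, with angles in $[-\gamma_*,\gamma_*]$. Each term of $W_t-W_t^0$ contains a derivative of some $\chi_y\circ f$, so
\[
|(W_t-W^0_t)(v,w)|\le Ct\big(|df(v)||w|+|v||df(w)|\big).
\]
This is $O(\sqrt t)$ relative to $\Re W^0_t$. It is therefore enough to prove that
\[
\limsup|\Theta(W^0_{t_k})(x_k)-\theta|\le2n\sigma
\]
whenever $t_k\to0$ and $x_k\to x$. This is clear if $df_x$ is invertible.

Otherwise, let $J$ be the interval of numbers in $[-\gamma_*,\gamma_*]$ within $2\sigma$ of every angle of $S_x$. It contains the angles of $S_x$ and of $H(x)$. Choose a complement $T$ of $\ker df_x$, and extend it to nearby points by a trivialization. We now work at $x_k$, with $t=t_k$. The spaces $df(T)$ converge to $\operatorname{im}df_x$, so by \eqref{schur}
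\[
\Theta(W^0_t|_T)\longrightarrow\theta-\Theta(S_x).
\]

Let $v\ne0$ satisfy $W^0_t(v,T)=0$. Write $df(v)=u'+u''$, with $u''\in df(T)$ and $W(u',df(T))=0$. For $w\in T$ we have $W(u'',df(w))=-tH(v,w)$, so $|u''|\le Ct|v|$. Hence
\[
W^0_t(v,v)=W(u',u')+tH(v,v)+O(\sqrt t)\,(|u'|^2+t|v|^2).
\]
The first term is a value of the Schur complement of $W$ along $df(T)$, and that form converges to $S_x$. So $\arg W_t^0(v,v)$ approaches $J$, uniformly in $v$. In other words, all angles of the Schur complement of $W^0_t$ along $T$ approach $J$. In the limit their sum is within $2n\sigma$ of $\Theta(S_x)$, and \eqref{schur} finishes the proof.
\end{proof}

The hypothesis on $S_x$ is automatic where $df$ has corank one. The next lemma controls the points of higher corank.

Let $X$ be projective, and let $L_1,\dots,L_n$ be $m$-th powers of very ample line bundles, with $m\ge n$. Put $Y=(\PP^1)^n$, with local coordinates $y_1,\dots,y_n$ on the factors. Choose pencils
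\[
s_j\in H^0\big(X\times\PP^1,L_j\boxtimes\mathcal O(1)\big),
\]
and let $X'\subset X\times Y$ be defined by $s_j(x,y_j)=0$ for all $j$. Denote the projections by $\pi:X'\to X$ and $f:X'\to Y$.

\begin{lemma}\label{pencils}
For general $s_j$, the variety $X'$ is smooth, $\pi$ is a modification, and $f$ is finite. Moreover, at each point where $K=\ker df^*$ has dimension at least two,
\[
K\cap\operatorname{span}(dy_1,dy_2)=0 .
\]
\end{lemma}

\begin{proof}
By Bertini's theorem, $X'$ is smooth of pure dimension $n$. The points of $X$ lying in exactly $k$ of the base loci form a set of codimension $2k$, over which the fibers of $\pi$ are $(\PP^1)^k$. So no component of $X'$ lies over the base loci, and $\pi$ is birational.

Next, consider the tuples $(t_j)\in\prod H^0(L_j)$ whose common zero set has positive dimension. For such a tuple, there is a first $k$ for which $t_k$ vanishes on a component of $\{t_1=\dots=t_{k-1}=0\}$. That component has positive dimension, so this imposes at least $m+1$ conditions on $t_k$. These tuples therefore have codimension greater than $n$. For fixed $y$, the map $(s_j)\mapsto(s_j(\cdot,y_j))$ is linear and surjective. As $\dim Y=n$, general pencils avoid these tuples for every $y$. Thus $f$ is finite.

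For the last statement, write $ds_j=\eta_j+\tau_j\,dy_j$ at a point of $X'$, with $\eta_j\in T^*X$. These covectors are independent. Hence $(c_j)\mapsto\sum c_j\tau_j\,dy_j$ identifies the space of relations $\sum c_j\eta_j=0$ with $K$. Let
\[
I=\{1,2\}\cup\{j\ge3:\tau_j=0\},\qquad |I|=k+2 .
\]
If the statement fails at this point, then the matrix with rows $\eta_j$ has corank at least two, and the rows indexed by $I$ are dependent.

There are two cases. The rows indexed by $I$ may have corank at least two, which is a condition of codimension $2(n-k)$. Otherwise they have corank one, and the other $n-k-2$ rows are dependent modulo their span; this has codimension $(n-k-1)+2$. In both cases the codimension is at least $n-k+1$.

At a fixed point of $X\times Y$, the values $s_j$, $\tau_j$, $\eta_j$ can be prescribed arbitrarily, since the $L_j$ are very ample. Failure at that point thus imposes at least $n+k+(n-k+1)=2n+1$ conditions. This exceeds $\dim(X\times Y)$, so for general pencils it never occurs.
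\end{proof}

We can now prove Theorem \ref{main}. Replacing $\alpha$ by $-\alpha$, we may assume $\theta\ge0$. In case (2), put
\[
c_0=\cot\Big(n\frac\pi2-\theta\Big)=\tan\Big(\theta-(n-1)\frac\pi2\Big).
\]
Every angle of a solution of phase $\theta$ exceeds $\theta-(n-1)\frac\pi2$. So for a solution on a modification, $\tilde\alpha-c_0\tilde\omega$ is a K\"ahler form. This proves necessity in (2).

For existence, we choose rational numbers $c_2<c_1$ with
\begin{equation}\label{angles}
|\theta-\arctan c_1-\arctan c_2|<(n-2)\frac\pi2,
\end{equation}
such that $A_1=[\alpha]-c_2[\omega]$ is modified K\"ahler and $A_2=c_1[\omega]-[\alpha]$ is K\"ahler.

In case (1), take $c_1$ and $-c_2$ large, so that both classes are K\"ahler. Arrange that $\arctan c_1+\arctan c_2$ is zero if $\theta=0$, and lies in $(0,\theta)$ if $\theta>0$. In case (2), take $c_2$ slightly larger than $c_0$, using that the modified K\"ahler cone is open, and then take $c_1$ large. In either case
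\begin{equation}\label{split}
[\omega]+i[\alpha]=\frac{(1+ic_1)A_1+(1+ic_2)A_2}{c_1-c_2}.
\end{equation}

We may assume that both $A_j$ are ample. To see this, let $\mu:X_1\to X$ be a modification with a K\"ahler class $\tilde A_1$ pushing forward to $A_1$. This class differs from $\mu^*A_1$ by exceptional divisors. Perturbing their coefficients makes it rational, hence ample. For small rational $t>0$, the class $\mu^*(A_2-tA_1)+t\tilde A_1$ is ample and pushes forward to $A_2$. We replace $X$ by $X_1$, and define $[\omega]$ and $[\alpha]$ there by \eqref{split}.

Apply Lemma \ref{pencils} with $L_1$ and $L_2$ suitable multiples of $A_1$ and $A_2$, and with $L_j=L_1$ for $j\ge3$. By \eqref{split},
\[
[\omega]+i[\alpha]=\zeta_1[L_1]+\zeta_2[L_2],\qquad \arg\zeta_j=\arctan c_j .
\]
Let $\omega_j$ be the Fubini-Study form of area one on the $j$-th factor of $Y$, so that $\pi_*f^*[\omega_j]=[L_j]$. For small $s>0$ consider
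\[
W=\big(\zeta_1-(n-2)se^{i\gamma}\big)\omega_1+\zeta_2\,\omega_2+se^{i\gamma}(\omega_3+\dots+\omega_n).
\]
Then $\pi_*f^*[W]=[\omega]+i[\alpha]$. For $|\gamma|<\frac\pi2$ this form is admissible, with constant phase
\[
\arg\big(\zeta_1-(n-2)se^{i\gamma}\big)+\arg\zeta_2+(n-2)\gamma .
\]
By \eqref{angles} and the implicit function theorem, we can choose $\gamma=\gamma(s)$, converging in $(-\frac\pi2,\frac\pi2)$ as $s\to0$, so that this phase is $\theta$. For small $s$, the angles of $W$ then lie in a fixed interval $[-\gamma_*,\gamma_*]$ with $\gamma_*<\frac\pi2$. Put
\[
\Lambda=\tan\gamma_*+1,\qquad \sigma=\frac{\delta(n,\Lambda)}{3n},
\]
where $\delta$ is the constant of Theorem \ref{correct}. These numbers do not depend on $s$.

We have $sW^{-1}=e^{-i\gamma}H_0+O(s)$, where $H_0$ is a fixed semipositive form on $T^*Y$ with kernel $\operatorname{span}(dy_1,dy_2)$. Consider the unit covectors in the spaces $K_x=\ker df_x^*$ with $\dim K_x\ge2$. They form a compact set, on which $H_0$ is positive by Lemma \ref{pencils}. So at these points all angles of $S_x$ equal $\gamma+O(s)$, uniformly in $x$. At the other ramification points, $S_x$ has only one angle.

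For small $s$, then, Proposition \ref{smooth} applies. It gives an admissible form in the class $f^*[W]$ on $X'$, with $|\lambda_j|\le\Lambda$ and $|\Theta-\theta|\le\delta(n,\Lambda)$. By Theorem \ref{correct}, a blowup of $X'$ at finitely many points carries a solution of phase $\theta$ whose class pushes forward to $f^*[W]$, and hence to $[\omega]+i[\alpha]$ on $X$. This completes the proof of Theorem \ref{main}. \qed

\medskip

We close with two remarks on the classes just constructed. First, the implicit function theorem shows that solvability persists under small changes of both classes, with a small change of phase. At the cost of moving $\theta$ arbitrarily little, we can therefore take $[\tilde\omega]$ and $[\tilde\alpha]$ to be rational. After scaling, the solution is then a connection on a line bundle over a polarized manifold.

Second, the volume of $[\tilde\omega]$ may be much smaller than that of $[\omega]$. We do not know which obstructions return at subcritical phases if $[\tilde\omega]$ is required to keep almost all of the volume. That question lies between Theorem \ref{main} and the stability problem on $X$ itself.

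\end{document}
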